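\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\FFF}{\mathcal{F}}
\newcommand{\OOO}{\mathcal{O}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hS}{h_\Sigma}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Intermediate entropies for actions of sofic groups}
\author{Claude}
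\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Katok's intermediate entropy problem asks whether every non-negative number below the topological entropy is the entropy of an ergodic measure. The known general results for group actions require amenability. We settle the problem for subshifts with topological strong spatial mixing over all infinite sofic groups. For every sofic approximation, the non-negative entropies of the ergodic measures form an interval containing $0$. This interval reaches the topological entropy when the approximation is by expanders, but in general it can stop short, even for a hard-core model on the free group.

The proof uses a continuous path of ergodic measures along which the entropy cannot jump down. It also gives intermediate pressures for all continuous potentials.
\end{abstract}

\maketitle

\section{Introduction}

It follows from work of Katok~\cite{aK80} that a $C^{1+\eps}$ surface diffeomorphism has ergodic measures of every entropy in $[0,h_{\mathrm{top}})$, and he conjectured that the same is true in higher dimensions. The underlying question needs only the following data:
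\begin{enumerate}
\item a continuous action of a countable group $G$ on a compact metric space $X$;
\item an entropy function on the invariant measures, whose supremum is the topological entropy.
\end{enumerate}
The \emph{intermediate entropy problem} is to describe the set of values that the entropy takes on \emph{ergodic} measures.

For systems with a specification property, two methods have been successful. One embeds abstract ergodic systems into $X$, as in~\cite{QS16} for $G=\ZZ$ and~\cite{CM21} for $G=\ZZ^d$. The other builds subsystems of controlled entropy out of orbit segments, as in~\cite{pS19}. The problem was recently solved for amenable groups by Liu, Chen, and Zhou~\cite{LCZ26} under specification, and by Zhang and Ren~\cite{ZR26} under an approximate product property. For subshifts, specification amounts to strong irreducibility, and the result reads as follows.

\begin{theorem}[\cite{LCZ26,ZR26}]\label{thm:amenable}
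Let $G$ be a countably infinite amenable group and $X\subset A^G$ a strongly irreducible subshift. Then every number in $[0,h_{\mathrm{top}}(X))$ is the entropy of an ergodic measure on $X$.
\end{theorem}

Bowen~\cite{lB10} and Kerr and Li~\cite{KL11} extended entropy theory to sofic groups, which include all amenable groups and all residually finite groups. The entropies $\hS(\mu)$ and $\hS(X)$ are defined relative to a sofic approximation $\Sigma$ and may equal $-\infty$. The set to be described is now
\[
\EEE_\Sigma(X) = \{\hS(\mu) \mid \mu \text{ is an ergodic measure on } X\}\setminus\{-\infty\}.
\]
Both methods above use F\o lner sets to make the cost of gluing negligible, and so they leave the non-amenable case open. We prove the following.

\begin{thma}\label{thm:A}
Let $G$ be a countably infinite sofic group, $\Sigma$ a sofic approximation to $G$, and $X\subset A^G$ a subshift with topological strong spatial mixing. Then $\EEE_\Sigma(X)$ is an interval containing $0$.

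If $\Sigma$ is ergodic, and in particular if it is given by expanders, then
\begin{equation}\label{eqn:full}
\EEE_\Sigma(X) = [0,\hS(X)].
\end{equation}
\end{thma}

Topological strong spatial mixing was introduced by Brice\~no~\cite{rB18}. It holds for every shift of finite type with a safe symbol, and for proper colourings of a Cayley graph when the number of colours exceeds the degree. Theorem~\ref{thm:A} differs from Theorem~\ref{thm:amenable} in three ways.
\begin{enumerate}
\item The group need not be amenable, and the first assertion holds for every $\Sigma$.
\item Some hypothesis on $\Sigma$ is needed for~\eqref{eqn:full}. In \S\ref{sec:gap} we give an example over the free group with $\sup\EEE_\Sigma(X)<\hS(X)$. Thus Theorem~\ref{thm:amenable} becomes false if ``amenable'' is simply replaced by ``sofic''.
\item The mixing hypothesis is stronger. We do not know whether strong irreducibility alone forces $\EEE_\Sigma(X)$ to be an interval.
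\end{enumerate}

Our approach is to join a given ergodic measure to one of small entropy by a path of ergodic measures. We do not prove that entropy is continuous along the path. We use instead a one-sided estimate: changing a small proportion of the symbols, by a rule that uses only the current configuration and fresh randomness, lowers the sofic entropy by only a small amount. A function with no downward jumps takes every intermediate value on its way down.

The main work is to drive the entropy close to $0$ by changes of this kind. A subshift such as the space of proper colourings has no fixed point to aim for. Nor can we aim for an independently chosen configuration, since the rule has no memory in which to keep it. We therefore write a sparse set of markers into the configuration, compute a target from the markers, and move towards the target without altering them.

Theorem~\ref{thm:A} follows from Theorems~\ref{thm:B} and~\ref{thm:C} below, which give further information.
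\begin{enumerate}
\item Entropy can be replaced by $\hS(\mu)+\int\ph\,d\mu$ for any $\ph\in C(X)$.
\item The measures of intermediate positive entropy are factors of the product of the initial measure with a Bernoulli shift, so they also inherit weak mixing and mixing.
\item Zero entropy is generic in the closure of the factors of i.i.d.\ processes on $X$.
\end{enumerate}

Several ingredients come from earlier work. Konieczny, Kupsa, and Kwietniak~\cite{KKK18} obtained intermediate entropies for hereditary subshifts over $\ZZ$ by gradually erasing symbols. The one-sided estimate adapts the random labelling argument used in~\cite{lB10} for products with Bernoulli shifts. Lemma~\ref{lem:AW} is a finite form of a theorem of Ab\'ert and Weiss~\cite{AW13}. The idea of simulating a process from a free factor of small entropy appears in~\cite{lB16}, building on~\cite{ST16}.

The definitions and main statements are in Section~\ref{sec:defs}, the examples are in Section~\ref{sec:app}, and the proofs occupy Section~\ref{sec:pfs}.

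\section{Definitions and results}\label{sec:defs}

\subsection{Sofic entropy}

Throughout, $G$ is a countably infinite group with identity $e$, and $A$ is a finite set. The group acts on $A^G$ by $(gx)(h)=x(g^{-1}h)$. A \emph{subshift} is a non-empty closed invariant set $X\subset A^G$, and $\MMM(X)$ is its set of invariant Borel probability measures. Spaces of measures carry the weak* topology. For finite $F\subset G$ we write $\mu_F$ for the marginal of $\mu$ on $A^F$, and $\|\mu_F-\nu_F\|=\max_{D\subset A^F}|\mu_F(D)-\nu_F(D)|$.

A \emph{sofic approximation} $\Sigma$ is a sequence of maps $\sigma_n\colon G\to\Sym(V_n)$, with $V_n$ finite and $\sigma_n(e)$ the identity, such that for all $g,h\in G$ the proportion of $v\in V_n$ satisfying
\[
\sigma_n(g)\sigma_n(h)v=\sigma_n(gh)v,\qquad \sigma_n(g)v\neq\sigma_n(h)v\ \text{ if } g\neq h
\]
tends to $1$. We call $\Sigma$ \emph{ergodic} if no subsequence admits sets $U_n\subset V_n$ with $|U_n|/|V_n|\to\theta\in(0,1)$ and $|\sigma_n(g)U_n\triangle U_n|/|V_n|\to0$ for every $g$. This is the case when $G$ is finitely generated and the graphs defined on $V_n$ by the generators are expanders.

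For a labelling $a$ of $V_n$ and $v\in V_n$, put $(\Pi_va)(g)=a(\sigma_n(g)^{-1}v)$. The \emph{empirical measure} of $a\in A^{V_n}$ is $P_a=|V_n|^{-1}\sum_v\delta_{\Pi_va}$. Given an open set $\OOO\subset\Prob(A^G)$, let
\[
\hS(\OOO)=\varlimsup_{n\to\infty}\frac1{|V_n|}\log\#\{a\in A^{V_n}\mid P_a\in\OOO\},
\]
with $\log0=-\infty$. The \emph{sofic entropies} of an invariant measure and of a subshift are
\[
\hS(\mu)=\inf_{\OOO\ni\mu}\hS(\OOO),\qquad \hS(X)=\inf_{\OOO\supset\MMM(X)}\hS(\OOO).
\]
By definition, $\mu\mapsto\hS(\mu)$ is upper semi-continuous and takes values in $\{-\infty\}\cup[0,\log|A|]$. We use two standard facts~\cite{lB10,KL11}; see~\cite{lB20} for a survey. The first is the variational principle
\begin{equation}\label{eqn:VP}
\hS(X)=\max\{\hS(\mu)\mid\mu\in\MMM(X)\}.
\end{equation}
The second is that every finite generating partition $\alpha$ for $(A^G,\mu)$ satisfies
\begin{equation}\label{eqn:gen}
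\hS(\mu)\leq H_\mu(\alpha),
\end{equation}
where $H_\mu$ denotes Shannon entropy.

\subsection{Spatial mixing}

A \emph{pattern} is a map from a subset of $G$ to $A$. It is \emph{admissible} if it extends to a point of $X$.

\begin{definition}\label{def:TSSM}
A subshift $X$ has \emph{topological strong spatial mixing} (TSSM) if there is a finite set $K=K^{-1}\ni e$ with the following property. Whenever $U,S,V\subset G$ are disjoint and $UK\cap V=\emptyset$, a pattern on $U\cup S\cup V$ is admissible provided its restrictions to $U\cup S$ and $S\cup V$ are.
\end{definition}

By compactness it is enough to check this for finite sets. The case $S=\emptyset$ is \emph{strong irreducibility}.

Theorem~\ref{thm:A} is trivial when $X$ is a single point, so we assume from now on that subshifts with TSSM have more than one point. Then at least two symbols occur in $X$. Consequently the subgroup
\begin{equation}\label{eqn:N}
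N=\{g\in G\mid x(g)=x(e)\text{ for all }x\in X\}
\end{equation}
is contained in $K$. The kernel of the action on $X$ is the finite group $N_0=\bigcap_g gNg^{-1}$. We write $\bar G=G/N_0$; this is just $G$ unless $G$ has a non-trivial finite normal subgroup.

A \emph{Bernoulli shift} is the action on $(B^G,\beta^G)$ for a standard probability space $(B,\beta)$. Let $\FFF(X)\subset\MMM(X)$ be the set of images of Bernoulli shifts over $\bar G$ under measurable equivariant maps to $X$. Every measure in $\FFF(X)$ is ergodic.

\subsection{Perturbations of measures}

\begin{definition}
Let $\mu,\nu\in\MMM(A^G)$. We call $\nu$ a \emph{$\delta$-perturbation} of $\mu$ if there are a Bernoulli shift and a measurable equivariant map $\pi\colon A^G\times B^G\to A^G$ such that
\[
\nu=\pi_*(\mu\times\beta^G),\qquad (\mu\times\beta^G)\{(x,b)\mid\pi(x,b)(e)\neq x(e)\}\leq\delta.
\]
When $\delta$ is irrelevant we simply call $\nu$ a \emph{perturbation} of $\mu$.
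\end{definition}

This relation is not symmetric. A perturbation of a perturbation of $\mu$ is again a perturbation of $\mu$. Since Bernoulli shifts are mixing, perturbation preserves ergodicity, weak mixing, and mixing.

Write $H(s)=-s\log s-(1-s)\log(1-s)$ and
\[
\omega(\delta)=\max\{H(s)+s\log|A|\mid 0\leq s\leq\min(\delta,1)\}.
\]
The function $\omega$ is continuous and non-decreasing, with $\omega(0)=0$.

\begin{proposition}\label{prop:nodrop}
If $\nu$ is a $\delta$-perturbation of $\mu$, then $\hS(\nu)\geq\hS(\mu)-\omega(\delta)$.
\end{proposition}

For $\ph\in C(X)$ and $\mu\in\MMM(X)$, write $P_\Sigma(\mu,\ph)=\hS(\mu)+\int\ph\,d\mu$.

\begin{corollary}\label{cor:IVT}
Let $X$ be a subshift and $\ph\in C(X)$. Suppose that $(\mu_t)_{0\leq t\leq T}\subset\MMM(X)$ and $\kappa>0$ are such that $\mu_t$ is a $\kappa(t-s)$-perturbation of $\mu_s$ whenever $s\leq t$. If $P_\Sigma(\mu_0,\ph)\geq p>P_\Sigma(\mu_T,\ph)$, then $P_\Sigma(\mu_t,\ph)=p$ for some $t$.
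\end{corollary}

\subsection{Results}

The last two statements make no assumption on the subshift. TSSM is what allows us to construct paths to which they apply.

\begin{thma}\label{thm:B}
Let $\Sigma$ be a sofic approximation to $G$, let $X\subset A^G$ have TSSM, and let $\ph\in C(X)$. If $\mu\in\MMM(X)$ and
\[
\inf_{\nu\in\FFF(X)}\int\ph\,d\nu<p\leq P_\Sigma(\mu,\ph),
\]
then some perturbation $\mu'\in\MMM(X)$ of $\mu$ has $P_\Sigma(\mu',\ph)=p$. In particular, if $\mu$ is ergodic, weakly mixing, or mixing, then so is $\mu'$.
\end{thma}

\begin{thma}\label{thm:C}
Let $\Sigma$ and $X$ be as in Theorem~\ref{thm:B}. Then $\FFF(X)\neq\emptyset$, and the ergodic measures $\nu$ with $\hS(\nu)=0$ form a residual subset of $\overline{\FFF(X)}$.
\end{thma}

\begin{remark}
Theorem~\ref{thm:B} does not require $\mu$ to be ergodic. Taking $\ph=0$ and a measure of maximal entropy, we see that for every $\Sigma$, each number in $[0,\hS(X)]$ is the entropy of some invariant measure on $X$.
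\end{remark}

\section{Examples and applications}\label{sec:app}

\subsection{Safe symbols and proper colourings}\label{sec:safe}

A symbol $0\in A$ is \emph{safe} for $X$ if replacing any set of symbols of a point of $X$ by $0$ gives a point of $X$. In this case a pattern is admissible exactly when its extension by zeros lies in $X$. If $X$ is also of finite type, defined by patterns on a finite window $D$, then it has TSSM with $K=D^{-1}D$. Indeed, no translate of $D$ meets both of the sets $U$ and $V$ in Definition~\ref{def:TSSM}.

Now suppose $G$ has a finite symmetric generating set $\Delta\not\ni e$, and let $X$ be the set of proper colourings of the Cayley graph with $q>|\Delta|$ colours. Every proper partial colouring extends greedily to $G$, so $X$ has TSSM with $K=\Delta\cup\{e\}$. This subshift has no fixed points.

\begin{corollary}\label{cor:examples}
Let $G$ be finitely generated and let $\Sigma$ be a sofic approximation by expanders. Let $X$ be a shift of finite type with a safe symbol, or the space of proper $q$-colourings with $q>|\Delta|$. Then every $h\in[0,\hS(X)]$ is the sofic entropy of an ergodic measure on $X$.
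\end{corollary}

\subsection{Hereditary subshifts}

When there is a safe symbol, Corollary~\ref{cor:IVT} can be applied directly, and no finite type or mixing condition is needed.

\begin{theorem}\label{thm:hereditary}
The conclusions of Theorem~\ref{thm:A} hold for every subshift with a safe symbol.
\end{theorem}

This extends the intermediate entropy result of~\cite{KKK18} from $\ZZ$ to all infinite sofic groups.

\subsection{A gap below the topological entropy}\label{sec:gap}

Let $G$ be the free group on $s_1,s_2$, and consider the hard-core model with $q$ types of particle:
\[
X_q=\{x\in\{0,1,\dots,q\}^G\mid x(g)\,x(gs_j)=0\text{ for all }g\in G,\ j=1,2\}.
\]
It is of finite type and $0$ is safe, so it has TSSM.

\begin{theorem}\label{thm:gap}
There are a sofic approximation $\Sigma$ to $G$ and a number $\rho<\frac12$ such that for every $q$,
\[
\sup\EEE_\Sigma(X_q)\leq\rho\log q+\log2,\qquad \hS(X_q)\geq\frac{1+\rho}3\log q.
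\]
In particular, $\sup\EEE_\Sigma(X_q)<\hS(X_q)$ for all large $q$.
\end{theorem}

\section{Proofs}\label{sec:pfs}

\subsection{Proof of Proposition~\ref{prop:nodrop} and Corollary~\ref{cor:IVT}}

\begin{proof}[Proof of Proposition~\ref{prop:nodrop}]
Fix a finite set $F\ni e$ and $\eta>0$, and let $\OOO=\{\lambda\mid\|\lambda_F-\nu_F\|<\eta\}$. Choose a finite set $S\ni e$ and a measurable map $\psi\colon A^S\times B^S\to A$ such that $\psi(x|_S,b|_S)=\pi(x,b)(e)$ outside a set of measure less than $\eta/(4|F|)$. Put
\[
\Psi(x,b)(g)=\psi\big((g^{-1}x)|_S,(g^{-1}b)|_S\big).
\]
For fixed $x$, the law of $\Psi(x,b)|_F$ depends only on $x|_{FS}$. Hence $\mu$ has a neighbourhood $\OOO'$ such that for every $\lambda\in\OOO'$, with respect to $\lambda\times\beta^G$,
\begin{enumerate}
\item the law of $\Psi(x,b)|_F$ is within $\eta/2$ of $\nu_F$;
\item the event $\Psi(x,b)(e)\neq x(e)$ has probability less than $\delta+\eta/2$.
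\end{enumerate}

Let $a\in A^{V_n}$ have $P_a\in\OOO'$. Choose $b\in B^{V_n}$ with law $\beta^{V_n}$, and put $a'(v)=\psi((\Pi_va)|_S,(\Pi_vb)|_S)$. Outside a set of $o(|V_n|)$ vertices $v$, which does not depend on $a$, the pattern $(\Pi_vb)|_{FS}$ has law $\beta^{FS}$ and
\[
(\Pi_va')|_F=\Psi(\Pi_va,\Pi_vb)|_F.
\]
So the expectation of $(P_{a'})_F$ is within $\eta/2+o(1)$ of $\nu_F$, and the expected proportion of $v$ with $a'(v)\neq a(v)$ is at most $\delta+\eta/2+o(1)$.

These quantities are averages over $v$ of bounded random variables. Each variable depends on at most $|F||S|$ coordinates of $b$, and each coordinate affects at most $|F||S|$ variables. The variances are therefore $O(1/|V_n|)$, uniformly in $a$, and $|V_n|\to\infty$ because $G$ is infinite.

It follows that for large $n$, every $a$ with $P_a\in\OOO'$ differs in at most $(\delta+\eta)|V_n|$ places from some $a'$ with $P_{a'}\in\OOO$. A given $a'$ arises from at most $(|V_n|+1)e^{|V_n|\omega(\delta+\eta)}$ labellings $a$, so
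\[
\hS(\OOO)\geq\hS(\OOO')-\omega(\delta+\eta)\geq\hS(\mu)-\omega(\delta+\eta).
\]
Now let $\eta\to0$ and let $F$ increase to $G$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:IVT}]
Write $u(t)=P_\Sigma(\mu_t,\ph)$. For $s\leq t$ and finite $F$ we have $\|(\mu_t)_F-(\mu_s)_F\|\leq\kappa|F|(t-s)$, so $t\mapsto\int\ph\,d\mu_t$ is continuous. Together with Proposition~\ref{prop:nodrop}, this gives a function $r$ with $r(\tau)\to0$ as $\tau\to0$ such that
\begin{equation}\label{eqn:onesided}
u(t)\geq u(s)-r(t-s)\qquad\text{for all }s\leq t.
\end{equation}
Let $t_*=\sup\{t\mid u(t)\geq p\}$. Applying~\eqref{eqn:onesided} with $t=t_*$ and times $s\to t_*$ at which $u(s)\geq p$ gives $u(t_*)\geq p$. In particular $t_*<T$. For $t>t_*$ we have $u(t_*)\leq u(t)+r(t-t_*)<p+r(t-t_*)$, and so $u(t_*)\leq p$.
\end{proof}

\subsection{Consequences of spatial mixing}

Until the end of \S\ref{sec:BC}, the subshift $X$ has TSSM, and $K$ is as in Definition~\ref{def:TSSM}.

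\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item A pattern $p$ on $S$ is admissible if $p|_{S\cap gK}$ is admissible for every $g\in S$.
\item If $x\in X$ and $w$ is an admissible pattern on $W$, then some $x'\in X$ agrees with $w$ on $W$ and with $x$ outside $WK$.
\item If $x,y\in X$ and $x(g)\neq y(g)$, then some $x'\in X$ agrees with $x$ outside $gK$, has $x'(g)=y(g)$, and agrees with $y$ wherever $x$ does.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we show by induction on $|S'|$ that $p|_{S'}$ is admissible for every finite $S'\subset S$; compactness then gives the claim. Pick $g\in S'$. The restrictions of $p$ to $S'\cap gK$ and to $S'\setminus\{g\}$ are admissible, so TSSM applies with $U=\{g\}$ and $V=S'\setminus gK$.

Part (2) is strong irreducibility. For (3), apply TSSM with $U=\{g\}$, $S=\{h\in gK\mid x(h)=y(h)\}$, and $V=G\setminus gK$, to the pattern that equals $y$ on $U\cup S$ and $x$ on $S\cup V$.
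\end{proof}

By (1), whether a modification of $x\in X$ on a set $R$ stays in $X$ depends only on the symbols in $RK^2$.

Given a finite set $Q\subset G$, call a probability-preserving action on a standard space $(Z,m)$ \emph{$Q$-free} if $\gamma z\neq z$ almost surely for each $\gamma\in Q\setminus\{e\}$.

\begin{lemma}\label{lem:fill}
Let $(Z,m)$ be $K$-free, and let $z\mapsto p_z$ be a measurable equivariant family of admissible patterns. Then there is a measurable equivariant map $y\colon Z\to X$ such that $y(z)$ extends $p_z$ almost surely.
\end{lemma}

\begin{proof}
Discard an invariant null set so that no element of $K\setminus\{e\}$ has a fixed point. A Borel graph of bounded degree has a finite Borel proper colouring~\cite{KST99}. Thus there is a finite-valued Borel function $\chi$ on $Z$ with $\chi(kz)\neq\chi(z)$ for $k\in K\setminus\{e\}$. Give the site $g$ the colour $\chi(g^{-1}z)$. Distinct sites $g,g'$ of the same colour then have $g'\notin gK$.

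Order $A$, and extend $p_z$ one colour at a time. At each empty site of the current colour, write the least symbol that is admissible together with the pattern present at the start of this stage. Any finite number of these new symbols are jointly admissible with that pattern, by TSSM and induction. By compactness, all of them are. After the last colour we have a point of $X$.
\end{proof}

\subsection{Simulating independent symbols}

The next lemma is proved by the argument of~\cite{AW13}.

\begin{lemma}\label{lem:AW}
Given a finite set $S\subset G$, a finite probability space $(B,\beta)$, and $\eta>0$, there is a finite set $Q\subset G$ with the following property. For every $Q$-free action on $(Z,m)$ there is a measurable $f\colon Z\to B$ such that the law of $(f(g^{-1}z))_{g\in S}$ is within $\eta$ of $\beta^S$.
\end{lemma}

\begin{proof}
Let $Q=SS^{-1}\cup E^{-1}E$ for a large finite set $E$. The points $g^{-1}z$, $g\in S$, are almost surely distinct, and every atom of $m$ has mass at most $1/|E|$. Choose a finite partition of $Z$ into cells of mass at most $2/|E|$, such that these points lie in distinct cells with probability at least $1-1/|E|$.

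Define $f$ by giving the cells independent labels with law $\beta$. For $u\in B^S$, let $p_f(u)=m\{z\mid f(g^{-1}z)=u(g)\text{ for all }g\in S\}$. Its expectation is within $1/|E|$ of $\beta^S(u)$. Its variance is at most the probability that, for independent $z$ and $z'$, some $g^{-1}z$ and $h^{-1}z'$ with $g,h\in S$ share a cell. This probability is at most $2|S|^2/|E|$. Hence a suitable $f$ exists once $|E|$ is large in terms of $S$, $B$, and $\eta$.
\end{proof}

\subsection{Markers}

Given a pattern $w$ on a finite set $W$, let
\[
M(x)=\{c\in G\mid x(ch)=w(h)\text{ for all }h\in W\}
\]
be its set of occurrences in $x$, so that $M(gx)=gM(x)$. Let $D(x)$ be the set of sites $g$ near which a new occurrence could be created. That is, $g\in D(x)$ if $M(x')\not\subset M(x)$ for some $x'\in A^G$ that agrees with $x$ outside $gK$.

\begin{lemma}\label{lem:marker}
Suppose $G$ acts faithfully on $X$. Given $\mu\in\MMM(X)$, a finite set $Q\subset G$, and $\eta>0$, there are a finite set $W$ and distinct admissible patterns $w,w'$ on $W$ such that the sets $M$ and $D$ defined by $w$ satisfy the following.
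\begin{enumerate}
\item For \emph{every} $\lambda\in\MMM(X)$ we have $\lambda\{e\in M(x)\}<\eta$ and $\lambda\{e\in D(x)\}<\eta$.
\item If $\gamma\in Q\setminus\{e\}$ has finite conjugacy class and $M(x)\neq\emptyset$, then $\gamma M(x)\neq M(x)$.
\item $|WK|\cdot\mu\{e\in M(x)\}<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\gamma\neq e$, and recall the finite group $N$ from~\eqref{eqn:N}. We claim that $g^{-1}\gamma g\notin N$ for infinitely many $g$. This is clear if the conjugacy class of $\gamma$ is infinite. If it is finite, then faithfulness gives one such $g$, and we may multiply $g$ on the left by any element of the centraliser of $\gamma$, which is infinite. For each such $g$, some point of $X$ has different symbols at $g$ and $\gamma g$.

Choose a finite set $E$ with $|K|/|E|<\eta$. Let $L$ consist of the non-identity elements of $E^{-1}E$ and of the finite conjugacy classes that meet $Q$. For each $\gamma\in L$ choose $2|K|+1$ pairs $\{g,\gamma g\}$ as above. We can do this so that any two chosen pairs $J,J'$, for the same or different $\gamma$, satisfy $JK\cap J'=\emptyset$. Place on each pair an admissible pattern with two different symbols. By strong irreducibility, the resulting pattern on the union $W_0$ of the pairs is admissible.

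Form $W$ by adding $\ell$ further sites, separated in the same way from each other and from $W_0$. Using two symbols that occur in $X$, we get $2^\ell$ admissible extensions to $W$. One of them, $w$, has $\mu\{e\in M(x)\}\leq2^{-\ell}$; let $w'$ be any other. Since $|WK|\leq(|W_0|+\ell)|K|$, property (3) holds for large $\ell$.

Call $h\in W$ a \emph{mismatch at $c$} if $x(ch)\neq w(h)$, and let $M^+(x)$ be the set of $c$ with at most $|K|$ mismatches. Let $\gamma\in L$, and let $\{g,\gamma g\}$ be one of its pairs. The symbol $x(c\gamma g)$ cannot equal both $w(\gamma g)$ and $w(g)$. So either $\gamma g$ is a mismatch at $c$ or $g$ is a mismatch at $c\gamma$. As there are $2|K|+1$ pairs,
\begin{equation}\label{eqn:overlap}
c\in M^+(x)\ \Longrightarrow\ c\gamma\notin M^+(x)\qquad\text{for all }\gamma\in L.
\end{equation}
Since $\gamma c=c(c^{-1}\gamma c)$, this proves (2).

By~\eqref{eqn:overlap}, the events $\{c\in M^+(x)\}$ with $c\in E$ are disjoint. Hence $\lambda\{e\in M^+(x)\}\leq1/|E|$, which gives the first bound in (1).

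For the second bound, order $W$. If $e\in D(x)$, then there is $c\in M^+(x)\setminus M(x)$ such that $ch\in K$ for every mismatch $h$ at $c$, and in particular for the first one. By invariance,
\begin{align*}
\lambda\{e\in D(x)\}
&\leq\sum_{k\in K}\sum_{h\in W}\lambda\{kh^{-1}\in M^+(x),\text{ with first mismatch }h\}\\
&\leq|K|\cdot\lambda\{e\in M^+(x)\}<\eta.\qedhere
\end{align*}
\end{proof}

\subsection{The main construction}

The following result does not involve a sofic approximation.

\begin{proposition}\label{prop:descent}
Let $\mu\in\MMM(X)$, let $\OOO$ be a neighbourhood of a measure $\nu\in\FFF(X)$, and let $\eps>0$. Then there are measures $(\mu_t)_{0\leq t\leq T}\subset\MMM(X)$ such that
\begin{enumerate}
\item $\mu_0$ is an $\eps$-perturbation of $\mu$;
\item $\mu_t$ is a $|K|(t-s)$-perturbation of $\mu_s$ whenever $s\leq t$;
\item $\mu_T\in\OOO$, and $(X,\mu_T)$ has a finite generating partition with Shannon entropy less than $\eps$.
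\end{enumerate}
\end{proposition}

\begin{proof}
We first reduce to a faithful action. Points of $X$ are constant on cosets of $N_0$, so $X$ is a subshift over $\bar G$, and it has TSSM with the image of $K$. A generating partition for $\bar G$ is also one for $G$. Every Bernoulli shift over $\bar G$ is a factor of one over $G$: take independent uniform labels in $[0,1)$ and add them modulo $1$ over each coset. Thus a $\delta$-perturbation over $\bar G$ is also one over $G$, and we may assume $G=\bar G$.

\emph{Step 1: Choice of constants.}
Choose a finite set $F\supset K$ and $\eta\in(0,\min(\eps,1))$ such that $2\omega(2\eta)<\eps$ and
\begin{equation}\label{eqn:O}
\{\lambda\in\MMM(X)\mid\|\lambda_F-\nu_F\|\leq8\eta|F|\}\subset\OOO.
\end{equation}
Approximating the factor map that defines $\nu$, we find a finite probability space $(B,\beta)$, a finite set $F_1$, and a map $\psi\colon B^{F_1}\to A$ with the following property: if $b$ has law $\beta^G$, then the process $g\mapsto\psi((b(gh))_{h\in F_1})$ has $F$-marginal within $\eta$ of $\nu_F$.

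Let $Q$ be given by Lemma~\ref{lem:AW} for $S=FF_1$, enlarged to contain $K$. Let $W,w,w'$ be given by Lemma~\ref{lem:marker} for $\mu$, $Q$, and $\eta$. Finally, choose $\delta>0$ with $2\delta|WK|^3<\eta$.

\emph{Step 2: Writing the markers.}
Let $x$ have law $\mu$. Independently, let $(\xi(c))_{c\in G}$ be i.i.d., taking the values $0,1,2$ with probabilities $1-2\delta,\delta,\delta$. Put
\[
C=\{c\in G\mid\xi(c)\neq0,\text{ and }\xi(cl)=0\text{ for all }l\in WK^4W^{-1}\setminus\{e\}\}.
\]
For each $c\in C$, modify $x$ on $cWK$ so that it shows $w$ on $cW$ if $\xi(c)=1$, and $w'$ if $\xi(c)=2$. We use the first pattern, in a fixed ordering of $A^{WK}$, for which this single modification stays in $X$. One exists by Lemma~\ref{lem:local}(2).

Let $x_0$ be the result of making all these modifications, and let $\mu_0$ be its law. No translate $hK$ meets two of the sets $cWK$, so $x_0\in X$ by Lemma~\ref{lem:local}(1). We have $\PP(x_0(e)\neq x(e))\leq2\delta|WK|<\eta$, which proves (1). Write $z=M(x_0)$. Lemma~\ref{lem:marker}(3) gives
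\begin{equation}\label{eqn:sparse}
\PP(e\in zWK)\leq|WK|\big(\mu\{e\in M(x)\}+2\delta|W||WK|\big)<2\eta.
\end{equation}

\emph{Step 3: The law of $z$ is $Q$-free.}
The event $\{c\in C\}$ has a fixed positive probability and depends only on $\xi$ in $cWK^4W^{-1}$. So $C$ almost surely has infinite intersection with any given infinite subset of $G$.

Condition on $x$ and on the set $\{\xi\neq0\}$. Then $C$ is determined, the variables $\xi(c)$ for $c\in C$ are independent fair coins, and $c\in C$ belongs to $z$ if and only if $\xi(c)=1$. In particular $z\neq\emptyset$ almost surely. Lemma~\ref{lem:marker}(2) now gives $\gamma z\neq z$ for those $\gamma\in Q\setminus\{e\}$ with finite conjugacy class.

Suppose $\gamma$ has infinite conjugacy class. Then almost surely there are infinitely many $c\in C$ with $c^{-1}\gamma c\notin WKW^{-1}$. Whether $\gamma c\in z$ depends only on the coins at the finitely many $c'\in C$ for which $c'WK$ meets $\gamma cW$, and $c$ is not one of them. So with probability $\frac12$, exactly one of $c$ and $\gamma c$ lies in $z$.

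Each coin is involved in only finitely many of these events. Hence infinitely many of the events are independent, and one of them occurs almost surely. Again $\gamma z\neq z$.

\emph{Step 4: The target.}
Apply Lemma~\ref{lem:AW} to the law of $z$ to obtain $f$, and put
\[
y^0(z)(g)=\psi\big((f((gh)^{-1}z))_{h\in F_1}\big).
\]
The $F$-marginal of $y^0(z)$ is within $2\eta$ of $\nu_F$. Since $K\subset F$, the pattern $y^0(z)|_K$ is admissible with probability at least $1-2\eta$. Let
\[
S_z=\{g\notin zWK\mid y^0(z)|_{gK}\text{ is admissible}\}.
\]
Let $p_z$ be the pattern that equals $y^0(z)$ on $S_z$ and shows $w$ on $cW$ for each $c\in z$. It is admissible on $S_z$ by Lemma~\ref{lem:local}(1), and on $zW$ because it agrees there with $x_0$. As $zWK\cap S_z=\emptyset$, the whole pattern is admissible.

By Step 3 and Lemma~\ref{lem:fill}, $p_z$ extends to a point $y=y(z)\in X$ that depends measurably and equivariantly on $z$ alone. We have $y=x_0$ on $zW$, and by~\eqref{eqn:sparse},
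\begin{equation}\label{eqn:yy0}
\PP\big(y(e)\neq y^0(z)(e)\big)\leq\PP(e\notin S_z)<4\eta.
\end{equation}

\emph{Step 5: Moving towards the target.}
Place a Poisson clock of rate $1$ at every site, independently of each other and of $x_0$. Starting from $x_0$, define $x_t$ as follows. Call $g$ \emph{active} at time $t$ if $x_t(g)\neq y(g)$ and $g\notin D(x_t)$. When the clock at an active site $g$ rings, modify the configuration on $gK$ as in Lemma~\ref{lem:local}(3), using the first suitable pattern in a fixed ordering of $A^K$.

This rule reads only the symbols of $x_t$ and $y$ in a translate of a fixed finite set. The process is therefore well defined by Harris's construction~\cite{tH72}: over a short enough time interval, the sites whose clocks ring form finite interacting clusters, and each cluster is updated in time order. The construction is measurable and equivariant. Let $\mu_t$ be the law of $x_t$.

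Each move keeps the configuration in $X$. A move preserves agreement with $y$, so $x_t=y$ on $zW$ at all times, and no occurrence of $w$ is destroyed. No occurrence is created, since active sites lie outside $D(x_t)$. Hence
\begin{equation}\label{eqn:memory}
M(x_t)=z\quad\text{and}\quad y=y(M(x_t))\qquad\text{for all }t\geq0.
\end{equation}

It follows from~\eqref{eqn:memory} that for $s\leq t$, the configuration $x_t$ is an equivariant function of $x_s$ and the clocks during $(s,t]$. These clocks are i.i.d.\ and independent of $x_s$. The symbol at $e$ can change only when a clock in $K$ rings, so $\PP(x_t(e)\neq x_s(e))\leq|K|(t-s)$. This proves (2).

\emph{Step 6: The final measure.}
After a move centred at $e$, the configuration agrees with $y$ at $e$ for ever, so there is at most one such move. The expected number of such moves is $\int_0^\infty\PP(e\text{ is active at time }t)\,dt$. Thus there is a time $T$ at which $e$ is active with probability less than $\eta$. Applying Lemma~\ref{lem:marker}(1) to $\mu_T$ gives
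\begin{equation}\label{eqn:close}
\PP(x_T(e)\neq y(e))<\eta+\PP(e\in D(x_T))<2\eta.
\end{equation}
By~\eqref{eqn:yy0} and~\eqref{eqn:close}, we have $\|(\mu_T)_F-\nu_F\|\leq2\eta+6\eta|F|$, and so $\mu_T\in\OOO$ by~\eqref{eqn:O}.

Finally, let $\alpha$ be the partition of $(X,\mu_T)$ that records, for a point $x$,
\begin{itemize}
\item whether $e\in M(x)$;
\item whether $x(e)\neq y(M(x))(e)$, and if so, the symbol $x(e)$.
\end{itemize}
The translates of $\alpha$ determine $M(x)$, hence $y(M(x))$, and hence $x$. So $\alpha$ is generating. By Lemma~\ref{lem:marker}(1) and~\eqref{eqn:close}, its entropy is at most $2\omega(2\eta)<\eps$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:B} and~\ref{thm:C}}\label{sec:BC}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We may assume $p<P_\Sigma(\mu,\ph)$. Choose $\nu\in\FFF(X)$ and $p'$ with $\int\ph\,d\nu<p'<p$, and let $\OOO=\{\lambda\in\MMM(X)\mid\int\ph\,d\lambda<p'\}$. By Proposition~\ref{prop:nodrop} and uniform continuity of $\ph$, there is $\eps\in(0,p-p')$ such that every $\eps$-perturbation $\lambda\in\MMM(X)$ of $\mu$ has $P_\Sigma(\lambda,\ph)>p$.

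Let $(\mu_t)$ be given by Proposition~\ref{prop:descent}. Then $P_\Sigma(\mu_0,\ph)>p$, while~\eqref{eqn:gen} gives $P_\Sigma(\mu_T,\ph)<\eps+p'<p$. By Corollary~\ref{cor:IVT}, some $\mu_t$ has $P_\Sigma(\mu_t,\ph)=p$, and this measure is a perturbation of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Applying Lemma~\ref{lem:fill} to the Bernoulli shift with base $[0,1]$ and to empty patterns, over the group $\bar G$, shows that $\FFF(X)\neq\emptyset$.

The point mass at a constant configuration in $A^G$ has entropy $0$, and each $\nu\in\FFF(X)$ is a perturbation of it. By Proposition~\ref{prop:nodrop} we have $\hS(\nu)\neq-\infty$, so $\hS(\nu)\geq0$. Upper semi-continuity extends this inequality to $\overline{\FFF(X)}$.

For each $k\geq1$, the set $\{\hS<1/k\}$ is open in $\overline{\FFF(X)}$. To see that it is dense, apply Proposition~\ref{prop:descent} over $\bar G$ with $\mu=\nu\in\FFF(X)$ and $\eps=1/k$. The measure $\mu_T$ lies in $\FFF(X)$ and in any prescribed neighbourhood of $\nu$, and it has entropy less than $1/k$ by~\eqref{eqn:gen}.

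The ergodic measures are the extreme points of $\MMM(X)$, so they form a $G_\delta$ set, and this set contains $\FFF(X)$. The result now follows from Baire's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:pfA}

Theorem~\ref{thm:C} gives $0\in\EEE_\Sigma(X)$. If $\mu$ is ergodic and $\hS(\mu)>0$, then Theorem~\ref{thm:B} with $\ph=0$ gives $(0,\hS(\mu)]\subset\EEE_\Sigma(X)$. This proves the first assertion.

Now let $\Sigma$ be ergodic. By~\eqref{eqn:VP}, it is enough to check the standard fact that every $\mu$ with $\hS(\mu)\geq0$ is ergodic. Along a subsequence there are labellings $a_n$ with $P_{a_n}\to\mu$. Let $Y$ be an invariant Borel set, and choose clopen sets $Y_k\subset A^G$ with $\mu(Y\triangle Y_k)\to0$. For fixed $k$, the sets $U_{n,k}=\{v\mid\Pi_va_n\in Y_k\}$ satisfy
\[
\frac{|U_{n,k}|}{|V_n|}\to\mu(Y_k),\qquad\frac{|\sigma_n(g)U_{n,k}\triangle U_{n,k}|}{|V_n|}\to\mu(gY_k\triangle Y_k).
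\]
Letting $k\to\infty$ slowly with $n$, we obtain asymptotically invariant sets whose density tends to $\mu(Y)$. Since $\Sigma$ is ergodic, $\mu(Y)\in\{0,1\}$.\qed

\subsection{Proof of results in \S\ref{sec:app}}

Corollary~\ref{cor:examples} follows from Theorem~\ref{thm:A} and the discussion in \S\ref{sec:safe}.

\begin{proof}[Proof of Theorem~\ref{thm:hereditary}]
The point mass at the zero configuration is ergodic and has entropy $0$. Given an ergodic $\mu$, let $\mu_t$ be obtained by replacing each symbol by $0$ independently with probability $1-e^{-t}$. Then $\mu_t$ is a $(t-s)$-perturbation of $\mu_s$ for $s\leq t$. By~\eqref{eqn:gen} we have $\hS(\mu_T)\leq\omega(e^{-T})$, which tends to $0$. Corollary~\ref{cor:IVT} gives $(0,\hS(\mu)]\subset\EEE_\Sigma(X)$. The assertion for ergodic $\Sigma$ follows as in \S\ref{sec:pfA}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
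Call a subset $I$ of a finite $G$-set \emph{independent} if $s_jI\cap I=\emptyset$ for $j=1,2$. Let $s_1,s_2$ act on $[n]=\{1,\dots,n\}$ by independent uniform permutations. We use the first moment method, as in~\cite{bB81}. The expected number of independent sets of size $k$ is
\[
\binom{n-k}{k}^2\Big/\binom nk.
\]
For $k=\lfloor\theta n\rfloor$, its exponential growth rate is $2(1-\theta)H(\frac\theta{1-\theta})-H(\theta)$. This tends to $-\log2$ as $\theta\to\frac12$, so it is negative for some $\theta<\frac12$. Also, each non-trivial element of $G$ fixes a given point of $[n]$ with probability $O(1/n)$, as one sees by revealing its trajectory one letter at a time.

Along a subsequence we can therefore choose actions on $[n]$ that form a sofic approximation, and whose largest independent sets $I_n$ satisfy $|I_n|/n\to\rho<\frac12$. Let $\Sigma$ be the sofic approximation given by the actions on
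\[
V_n=[n]\sqcup\big([n]\times\ZZ/2\ZZ\big),\qquad s_j(v,i)=(s_jv,i+1).
\]

The set $I_n\sqcup([n]\times\{0\})$ is independent. So each of the $q^{|I_n|+n}$ labellings that are non-zero exactly on this set has its empirical measure in $\MMM(X_q)$. Since $|V_n|=3n$, we get $\hS(X_q)\geq\frac{1+\rho}3\log q$.

Now let $\mu\in\MMM(X_q)$ be ergodic with $\hS(\mu)\geq0$, and choose $a_n$ along a subsequence with $P_{a_n}\to\mu$. The empirical measure of $a_n|_{[n]}$ is invariant and is at most $3P_{a_n}$. Any limit of these measures is invariant and at most $3\mu$, so it equals $\mu$ by ergodicity.

Consequently, the set of $v\in[n]$ with $a_n(v)\neq0$ has density tending to $\mu\{x(e)\neq0\}$, and it becomes independent after $o(n)$ points are removed. Thus $\mu\{x(e)\neq0\}\leq\rho$. Applying~\eqref{eqn:gen} to the partition by the symbol at $e$ gives $\hS(\mu)\leq\log2+\rho\log q$. The last assertion holds because $\frac{1+\rho}3>\rho$.
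\end{proof}

\end{document}
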